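\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Smale's question about codimension one attractors and repellers: the case of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \sloppy

\begin{abstract}
Smale asked whether there is a basic set of codimension one which is neither a submanifold nor locally the product of a Euclidean space and a Cantor set. We prove that for flows such sets exist in every dimension $n\geq 4$:

1) there is a $C^\infty$ $A$-flow on a closed $n$-manifold with an attractor of dimension $n-1$ which is connected and locally connected, and is not a manifold near any of its points;

2) for $n=4$ the attractor can be locally homeomorphic to the product of the Sierpi\'nski carpet and the plane.

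Dimension four is the least possible. For diffeomorphisms the question remains open when $n\geq4$.
\end{abstract}

\section{Introduction}

Which spaces can be basic sets of a hyperbolic system? The most definite answers are known in codimension one. By the theorem of Franks \cite{Franks} and Newhouse \cite{Newhouse}, an Anosov diffeomorphism with a one-dimensional stable or unstable bundle is conjugate to an automorphism of a torus. An $(n-1)$-dimensional basic set of an $A$-diffeomorphism of an $n$-manifold is an attractor or a repeller, and if it is an expanding attractor, then it is locally the product of $\R^{n-1}$ and a Cantor set \cite{Plykin,Williams}.

Grines, Medvedev and Zhuzhoma \cite{GMZ} proved that a two-dimensional basic set lying on an invariant surface in a 3-manifold is a union of tame tori. Brown \cite{Brown} completed the picture in dimension three. He showed that, in any dimension, a mixing attractor of a diffeomorphism with one-dimensional unstable bundle is either expanding or a toral solenoid, and that it is a torus if it is locally connected. In particular, it cannot meet a stable manifold in a Sierpi\'nski carpet.

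We fix the terminology for flows; details can be found in \cite{FH}. All our flows are without equilibria. Let $\phi^t$ be generated by a vector field $X$ on a closed manifold $M^n$. A compact invariant set is {\it hyperbolic} if over it $TM=E^{ss}\oplus\R X\oplus E^{uu}$, where the first summand is exponentially contracted by the flow and the last one by the inverse flow. It is equivalent to require a hyperbolic splitting $E^s\oplus E^u$ for the induced flow on the {\it normal bundle} $TM/\R X$. The flow is an {\it $A$-flow} if its non-wandering set is hyperbolic and is the closure of the closed orbits. This set is then a finite union of disjoint transitive {\it basic sets}.

A compact invariant set $\Lambda$ is {\it attracting} if it has a compact neighborhood $K$ with $\phi^t(K)\subset int~K$ for large $t$ and $\bigcap_{t\geq0}\phi^t(K)=\Lambda$. An {\it attractor} is an attracting basic set, and a {\it repeller} is an attractor of the inverse flow. The symbols $W^s$, $W^u$ denote stable and unstable manifolds of orbits, and $\dim$ of a set is its topological dimension.

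\begin{defi}
Let $\B\subset M^n$ be a basic set with $\dim\B=n-1$. A point of $\B$ is called standard if it has a neighborhood in $\B$ homeomorphic to an open subset of $\R^{n-1}$ or of the product of $\R^{n-1}$ and a Cantor set.
\end{defi}

Smale's question (\cite{Smale}, p.~785; we follow the formulation in \cite{GMZ}) is whether there is a codimension one basic set of neither of these two kinds. Brown's theorem answers it negatively for diffeomorphisms of 3-manifolds. The answer is negative for flows on 3-manifolds as well. There a nontrivial basic set is locally the product of a flow line and two perfect subsets of the line, and if it is two-dimensional, then one subset is an interval and the other is a Cantor set.

Our main result is that for flows the answer is positive in all the remaining dimensions.

\begin{thm}\label{main}
For every $n\geq4$ there is a $C^\infty$ $A$-flow on a closed $n$-manifold with an attractor $\B$ such that:

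1) $\dim\B=n-1$, and the bundle $E^u$ over $\B$ is one-dimensional;

2) $\B$ is connected and locally connected;

3) no point of $\B$ is standard.
\end{thm}

Reversing time gives repellers with the same topology. As far as we know, these are the first connected and locally connected hyperbolic attractors which are not manifolds. The second theorem shows that the carpets excluded by Brown do occur for flows.

\begin{thm}\label{carpet}
There is a $C^\infty$ $A$-flow on a closed 4-manifold with an attractor which is locally homeomorphic to the product of the Sierpi\'nski carpet and $\R^2$.
\end{thm}

Smale stated his question for diffeomorphisms, and we do not settle that case for $n\geq4$. By Brown's theorem our attractors are not suspensions. The remark after lemma \ref{cone} shows where the construction uses this freedom.

The proof of theorem \ref{main} starts from the suspension of Smale's DA-repeller \cite{Smale}. Removing a tube around a closed orbit of a DA-flow and gluing along its boundary is an idea of Franks and Williams \cite{FW}. It was developed by B\'eguin, Bonatti and Yu \cite{BBY}, and examined in higher dimensions in \cite{BBGH}. Those works aim at Anosov flows. We add one contracting direction and send the orbits which leave the tube back to a neighborhood of a saddle orbit, reversing the circle coordinate of the tube.

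The proof of theorem \ref{carpet} follows the construction by which Fenley, Mann and Potrie \cite{FMP} obtained exotic codimension one Anosov flows from invariant Peano curves on the sphere. We also use their method of smoothing a circle action by a conformal measure, which they attribute to Tholozan. We apply it to a Kleinian group of infinite covolume, with a Peano curve provided by Fenley's work on finite depth foliations \cite{Fenley92,Fenley09}.

We shall use three known facts.

(I) Suppose that a compact invariant set is chain recurrent for the restricted flow, and that no nonzero normal vector over it has a bounded orbit. Then the set is hyperbolic \cite{SS,Selgrade}. The chain recurrent set of a flow on a compact space is chain recurrent for the restricted flow \cite{Conley}.

(II) Let $\Lambda$ be an attracting set of a $C^\infty$ flow on any manifold, and let the chain recurrent set of $\phi^t|_\Lambda$ be hyperbolic. Then a neighborhood of $\Lambda$ embeds in an $A$-flow on a closed manifold, and $\Lambda$ contains an attractor of this flow. Indeed, a smooth Lyapunov function \cite{Wilson} gives a compact neighborhood whose boundary is smooth and transverse to the flow. Double it, with the inverse flow on the second copy. The resulting flow has a hyperbolic chain recurrent set, so it is an $A$-flow without cycles \cite{FS}.

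(III) An attractor $\B$ contains the unstable manifolds of its orbits. For a closed orbit $O\subset\B$, the sets $W^u(O)$ and $W^s(O)\cap\B$ are dense in $\B$. By the local product structure, any two points of one unstable manifold have homeomorphic pointed neighborhoods in $\B$ \cite{FH}.

\section{Proof of theorem \ref{main}}

We construct the flow, and then obtain the theorem from lemmas \ref{hyp}--\ref{lc}.

Put $m=n-2\geq2$. The companion matrix of $t^m-t^{m-1}-\dots-t-1$ has one eigenvalue outside the unit circle and all the others inside. A large even power $A\in SL(m,\mathbb Z)$ of it has a fixed point $p\neq0$ on $T^m$. In suitable linear coordinates $(\xi,\eta)\in\R\times\R^{m-1}$,
$$
A(\xi,\eta)=(\lambda\xi,e^{-D}\eta),\qquad \lambda=e^l>1,\qquad \langle D\eta,\eta\rangle>0\ \text{ for }\eta\neq0 .
$$
Every half-line parallel to the $\xi$-axis is dense in $T^m$.

The flow will depend on three parameters. We first choose a small $\eps>0$, and afterwards a small $\sigma>0$ and a large $\kappa\geq1$. The letters $C,c,b$ and the constants in $O(\cdot)$ are independent of these parameters.

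\medskip
{\it The DA-map.} Take a smooth odd function $k$ with compact support such that $k'=\lambda-e^{-1}$ on $[0,2]$, $k'$ is non-increasing on $[2,3]$, and $k'\leq0$ on $[3,\infty)$. Take a smooth non-increasing function $\chi$ equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. Put
$$
h(\xi,\eta)=\bigl(\lambda\xi-\chi(|\eta|)k(\xi),\ e^{-D}\eta\bigr),\qquad
a(\xi,\eta)=\lambda-\chi(|\eta|)k'(\xi)\geq e^{-1}.
$$
The diffeomorphism $h$ equals $A$ outside a compact set, and equals $(e^{-1}\xi,e^{-D}\eta)$ on the ball of radius 2.

If $a(\xi,\eta)\leq1$, then $a\leq1$ on the segment from $(0,\eta)$ to $(\xi,\eta)$. So $h$ increases neither $|\xi|$ nor $|\eta|$, and the compact set $\{a\leq1\}$ is forward invariant. Along an orbit in this set, eventually $\chi=1$, and from then on $\xi$ decreases to 0 in absolute value. Thus the set lies in the basin of the origin. Since the basin is open, there are $\lambda_1\in(1,\lambda)$ and $j_0$ such that
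\begin{equation}\label{bad}
h^{j_0}(\{a\leq\lambda_1\})\ \text{ lies in the open unit ball.}
\end{equation}

Let $g:T^m\to T^m$ be equal to $\eps h(\cdot/\eps)$ near 0 and to $A$ elsewhere. It permutes the lines parallel to the $\xi$-axis in the same way as $A$ does. Its differential is triangular, with diagonal blocks $a$ and $e^{-D}$, and is bounded independently of $\eps$.

Let $P$ be the mapping torus of $g$ and $X_0$ its suspension vector field. Around the orbit of 0 there are coordinates $(\xi,\eta,\tau)$, with $\xi^2+|\eta|^2<4\eps^2$ and $\tau\in\R/\mathbb Z$, in which
$$X_0=(-\xi,-D\eta,1).$$
The open tube $T=\{\xi^2+|\eta|^2<\eps^2\}$ is forward invariant, and $X_0$ is transverse to $\Sigma=\partial T$. Put $P_0=P\setminus T$.

Let $\gamma$ be the orbit of $p$. It has a tube $Q=\{|\hat\xi|\leq r_0,\ |\hat\eta|\leq r_0\}\subset int~P_0$, with $r_0$ independent of $\eps$, and coordinates in which
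$$X_0=(l\hat\xi,-D\hat\eta,1).$$
In both tubes the last coordinate is the suspension time, and on the fibre where it vanishes the other coordinates are the flat ones. Put $r=r_0/(100\lambda^{10})$.

\medskip
{\it The gluing.} Write the points of $\Sigma$ as $(\eps x,\eps y,\tau)$ with $x^2+|y|^2=1$. Define a diffeomorphism $G$ of $\Sigma\times(-1,1)$ onto an open set $E\subset Q$ by
\begin{equation}\label{G}
G(\eps x,\eps y,\tau,w)=(\hat\xi,\hat\eta,\hat\tau)=\bigl(r(2+w)x,\ \sigma(2+w)y,\ -\tau\bigr).
\end{equation}
On the manifold
$$N=\bigl(P_0\times(-1,1)\bigr)\cup\bigl(E\times\{1\}\bigr)$$
consider the field $X=X_0-\kappa w\,\partial/\partial w$, where $w$ is the second coordinate. It leaves $N$ transversely through $\Sigma\times(-1,1)$ and enters transversely through $E\times\{1\}$. Glue these two parts of the boundary by $G$, using collars formed by the flow. We get an $n$-manifold without boundary and a $C^\infty$ vector field $X$ on it, whose flow $\phi^t$ is defined for all $t\geq0$.

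Denote by $\Pi$ the hypersurface of gluing. After crossing $\Pi$, an orbit stays over $Q$ for time at least 10. The union $K$ of $P_0\times[-\frac12,\frac12]$ and its forward orbit is compact, and $\phi^t(K)\subset int~K$ for $t\geq2$. Hence $\Lambda=\bigcap_{t\geq0}\phi^t(K)$ is an attracting set. Looking at backward orbits, we see that $w\geq0$ on $\Lambda$, and that orbits of $\Lambda$ arrive at $\Pi$ with $w\leq e^{-\kappa}$.

For a tangent vector $\zeta$ to $N$, let $\delta\tau$ be the value on $\zeta$ of the differential $d\tau$ of the suspension time. Let $(u,v,z)$ be the components of $\zeta-\delta\tau\,X$ along $\xi,\eta,w$. They determine the normal class of $\zeta$. In the two tubes we use the tube coordinates, and elsewhere the flat coordinates of the fibres. These conventions differ by bounded diagonal matrices.

\begin{lm}\label{pass}
Along an orbit segment of duration $t$ which lies in $N$, the differential of the flow sends $(u,v,z)$ to $\bigl(\alpha(u+\beta v),\ v',\ e^{-\kappa t}z\bigr)$, where $\beta$ is a linear form and
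$$\alpha\geq ce^{bt},\qquad \|\beta\|\leq C,\qquad |v'|\leq Ce^{-bt}|v|.$$
\end{lm}

{\it Proof.} Up to bounded factors at the two ends, we multiply $j=t+O(1)$ consecutive matrices $Dg$. Let $a_1,\dots,a_j$ be their first diagonal entries and $\beta_1,\dots,\beta_j$ their off-diagonal blocks. The segment avoids $T$, so by (\ref{bad}) all but at most $j_0+1$ of the $a_i$ exceed $\lambda_1$. The others are at least $e^{-1}$. Therefore $a_1\cdots a_i\geq c\lambda_1^i$ for every $i$. It remains to note that $\alpha=a_1\cdots a_j$ and $\beta=\sum_i\beta_ie^{-(i-1)D}/(a_1\cdots a_i)$. $\Box$

\medskip
We take $b\leq\min\{1,l\}$. Let $\zeta$ be tangent to $\Pi$. Denote its components on the side of $\Sigma$ by $(u,v,z)$, and those on the side of $E$ by $(\hat u,\hat v,\hat z)$. Put
$$
U=u/\eps,\qquad V=|v|/\eps+|z|,\qquad \|\zeta\|=|U|+V .
$$
If the orbit crosses $\Pi$ again, let $t$ be the time to the next crossing, $\zeta'$ the image of $\zeta$ under the differential of the return map, and $U',V'$ its components.

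\begin{lm}\label{cone}
There is a constant $c_1>0$ with the following property. Put $\mathcal C=\{V\leq c_1|U|\}$. Let $\eps$ be small, and then let $\delta>0$ be small. For all sufficiently small $\sigma\leq\delta$ and large $\kappa$, the following holds at the points of $\Lambda\cap\Pi$.

1) $|\delta\tau|\leq C\|\zeta\|$, $|\hat v|\leq C\sigma\|\zeta\|$ and $V'\leq\delta e^{-bt}\|\zeta\|$.

2) If $0\neq\zeta\in\mathcal C$, then $\hat u/U\geq c$, and the forward normal orbit of $\zeta$ is unbounded.

3) If $\zeta\in\mathcal C$, then $\zeta'\in\mathcal C$. If $\zeta\notin\mathcal C$, then $V'\leq V/2$.
\end{lm}

{\it Proof.} On the side of $\Sigma$ we have $u=\delta\xi+\xi\,\delta\tau$, $v=\delta\eta+D\eta\,\delta\tau$ and $z=\delta w+\kappa w\,\delta\tau$. Put $q=x^2+\langle Dy,y\rangle$, so that $c\leq q\leq C$. Tangency to $\Pi$ means that $x\,\delta\xi+\langle y,\delta\eta\rangle=0$. This gives
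$$
\delta\tau=\frac{xU+\langle y,v\rangle/\eps}{q},\quad
\delta x=U-x\,\delta\tau,\quad
\delta y=\frac v\eps-Dy\,\delta\tau,\quad
\delta w=z-\kappa w\,\delta\tau .
$$
On the side of $E$ we have $\hat u=\delta\hat\xi-l\hat\xi\,\delta\hat\tau$, $\hat v=\delta\hat\eta+D\hat\eta\,\delta\hat\tau$ and $\hat z=\kappa\,\delta\hat\tau$. By (\ref{G}),
\begin{equation}\label{uhat}
\hat u=r(2+w)(\delta x+lx\,\delta\tau)+rx\,\delta w .
\end{equation}
We may assume that $\kappa w\leq\kappa e^{-\kappa}\leq\delta$. Substitution gives
\begin{equation}\label{key}
\hat u=r(2+w)\,\frac{\langle Dy,y\rangle+lx^2}{q}\,U+O(V)+O(\delta\|\zeta\|),
\end{equation}
and in the same way $|\hat v|\leq C\sigma\|\zeta\|$ and $|\hat z|\leq C\kappa\|\zeta\|$. Since $t\geq1$, lemma \ref{pass} gives
$$
V'\leq C\left(\sigma/\eps+\kappa e^{-\kappa}\right)e^{-bt}\|\zeta\| .
$$
This proves 1).

The coefficient of $U$ in (\ref{key}) is at least $c$. So for small $c_1$ and $\delta$, every nonzero $\zeta\in\mathcal C$ satisfies $\hat u/U\geq c$ and $|\hat u+\beta\hat v|\geq c|U|$, for any form $\beta$ from lemma \ref{pass}. If the orbit does not return to $\Pi$, the image of $\zeta$ is unbounded because $\alpha\to\infty$. If it returns, then
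$$|U'|=\alpha|\hat u+\beta\hat v|/\eps\geq c|U|/\eps\geq2|U|$$
for small $\eps$, and $V'\leq\delta(1+c_1)|U|\leq c_1|U'|$. This proves 2) and the first part of 3). Finally, outside $\mathcal C$ we have $\|\zeta\|\leq(1+c_1^{-1})V$, so the second part of 3) follows from 1). $\Box$

\medskip
{\it Remark.} With $\hat\tau=\tau$ in (\ref{G}), the suspension time would survive the gluing and the flow would be a suspension. But the numerator in (\ref{key}) would become $\langle Dy,y\rangle-lx^2$, which changes sign.

\begin{lm}\label{hyp}
The chain recurrent set of $\phi^t|_\Lambda$ is hyperbolic, and $\dim E^u=1$. At points of $\Pi$, the bundle $E^u$ lies in $\mathcal C$, and $E^s$ meets $\mathcal C$ only at zero. Along orbits which miss $\Pi$, the bundle $E^u$ is the $\xi$-direction.
\end{lm}

{\it Proof.} Let $\zeta$ be a nonzero normal vector over $\Lambda$ whose backward orbit is bounded. If the backward orbit of the base point stays in $N$, then $v=z=0$ by lemma \ref{pass}.

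We claim that at every crossing of $\Pi$ the vector lies in $\mathcal C$. Suppose that it does not at some crossing. By lemma \ref{cone}, it lies outside $\mathcal C$ at all earlier crossings, and $V$ at least doubles at each step back. So there is a first crossing. At that crossing $V=0$, which is a contradiction.

Hence the forward orbit of $\zeta$ is unbounded, by lemma \ref{cone} if the orbit meets $\Pi$ and by lemma \ref{pass} if it does not. Now (I) gives hyperbolicity. A subspace of $\mathcal C$ is at most one-dimensional, and over every orbit there are vectors with unbounded forward orbit. So $\dim E^u=1$. The assertion about $E^s$ follows from part 2) of lemma \ref{cone}. $\Box$

\medskip
By (II) we may regard $\Lambda$ as a subset of an $A$-flow on a closed $n$-manifold, and $\Lambda$ contains an attractor $\B$. Put
$$S=P_0\times\{0\},\qquad S^t=\phi^t(S).$$
The set $S$ is backward invariant. So the $S^t$ form an increasing family of compact $(n-1)$-manifolds with boundary. We identify $\gamma$ with $\gamma\times\{0\}$.

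\begin{lm}\label{att}
If $\sigma$ is small enough, then $\gamma\subset\B$, and $\B$ is the closure of $\bigcup_tS^t$.
\end{lm}

{\it Proof.} We divide the proof into three steps.

{\it Step 1.} Let $\ell\subset T^m$ be the line through $p$ parallel to the $\xi$-axis. It is $g$-invariant and does not contain 0. By (\ref{bad}), every fixed point of the increasing map $g|_\ell$ is repelling. Hence $p$ is the only one, and $\ell$ is the unstable manifold of $p$. Since $\ell$ is dense in $T^m$ and $S$ is backward invariant, $W^u(\gamma)\cap S$ is dense in $S$.

{\it Step 2.} Each half of $\ell\setminus\{p\}$ crosses the flat local stable disk of $p$ transversely. Iterate such an intersection backward. We find $\xi_0\in[r_0/(4\lambda),r_0/4]$ and $\sigma_0>0$ such that the stable manifold of $p$ for $g$ contains a graph
$$\hat\xi=\psi(\hat\eta),\qquad |\hat\eta|\leq\sigma_0,\qquad \xi_0/2<\psi<2\xi_0 .$$
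There is a similar graph with $\hat\xi<0$. The orbits of these graphs tend to $\gamma$, so they never enter $T$. Lift $\hat\tau$ to $\R$. Then $W^s(\gamma)$ contains all points over $Q$ with
\begin{equation}\label{homocl}
\hat\xi e^{-l\hat\tau}=\psi(e^{D\hat\tau}\hat\eta),\qquad \hat\tau\leq0,\qquad |\hat\eta|\leq\sigma_0 .
\end{equation}
It also contains all points over $Q$ with $\hat\xi=0$. We require $3\sigma\leq\sigma_0$ for both graphs.

{\it Step 3.} Suppose that $\B$ misses $\Pi$. Then $\B\subset S$, and by lemma \ref{hyp} it contains a whole leaf of the foliation of $P$ spanned by $X_0$ and the $\xi$-direction. This is impossible, since such a leaf is dense in $P$.

So the compact set $\B\cap\Pi$ is non-empty. Unstable manifolds cut $\Pi$ along curves which lie in this set and are tangent to $\mathcal C$. Parametrize one of them by the whole real line so that $U=1$. If $\hat\xi$ vanishes somewhere on it, then it meets $W^s(\gamma)$.

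Otherwise suppose that $\hat\xi>0$; the other sign is treated in the same way. The derivative of $\log(\hat\xi e^{-l\hat\tau})$ along the curve is $\hat u/\hat\xi\geq c$. So $\hat\xi e^{-l\hat\tau}$ runs through $[\xi_0/2,2\xi_0]$ on some interval of parameters. On this interval $\hat\tau<0$, because $\hat\xi\leq3r<\xi_0/2$. By the intermediate value theorem, the curve meets the set (\ref{homocl}).

In both cases $\B$ meets $W^s(\gamma)$, and so $\gamma\subset\B$. By (III), $\B$ is the closure of $W^u(\gamma)$. This manifold lies in $\bigcup_tS^t$, and $S\subset\B$ by step 1. $\Box$

\begin{lm}\label{nonst}
$\dim\B=n-1$, and no point of $\B$ is standard.
\end{lm}

{\it Proof.} Since $S\subset\B$, we have $\dim\B\geq n-1$. Suppose that $\B$ has an interior point. Then it contains a neighborhood of a closed orbit $O$, and hence all of $W^s(O)$. By (III) and the continuity of local stable manifolds, it contains the local stable manifold of $\gamma$. But the latter has points with $w<0$. So $\B$ has empty interior, and $\dim\B=n-1$ \cite{HW}.

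For a unit vector $y\in\R^{m-1}$, the circle $\{(0,\eps y,\tau,0):\tau\in\R/\mathbb Z\}$ lies in $\partial S\subset\B$. For any fixed $\hat\tau$, its forward orbit contains the points
\begin{equation}\label{arc}
(\hat\xi,\hat\eta,\hat\tau,w)=(0,\ 2\sigma e^{-Dt}y,\ \hat\tau,\ e^{-\kappa t}),\qquad t\geq1 .
\end{equation}
Together with their limit $o\in\gamma$, they form an arc in $\B$ which meets $S$ only at $o$.

If $o$ were standard, a small connected neighborhood of $o$ in the union of $S$ and this arc would embed in $\R^{n-1}$. By invariance of domain, the image of its part in $S$ would be open. This contradicts the presence of the arc. So $o$ is not standard, and by (III) neither is any point of $W^u(\gamma)$. This manifold is dense in $\B$, while the standard points form an open set. $\Box$

\begin{lm}\label{lc}
If $\delta$ is small enough, then $\B$ is connected and locally connected.
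\end{lm}

{\it Proof.} The set $\B$ is connected as the closure of $W^u(\gamma)$. In this proof the constants $C',b'>0$ may depend on the parameters. We shall prove the following.

\smallskip
$(*)$ {\it For every $x_0\in\partial S$ there is a path in $\B$ of length at most $C'$ which joins $\phi^2(x_0)$ to a point of $S^{-7}$ and is tangent to $E^{ss}$, except possibly at its end.}
\smallskip

{\it Step 1. The stable directions.} Let $\zeta\in E^s$ at a point of $\B\cap\Pi$. At every later crossing its image lies outside $\mathcal C$ or is zero. So lemma \ref{cone} gives
\begin{equation}\label{decay}
\|\zeta'\|\leq C\delta e^{-bt}\|\zeta\| .
\end{equation}
Put $\nu=b/l$. We claim that if $\hat\xi\neq0$, then
\begin{equation}\label{stable}
|\hat u|\leq C\delta\,|\hat\xi|^{1+\nu}\|\zeta\| .
\end{equation}
The orbit leaves $Q$ at the time $t_1$ given by $|\hat\xi|e^{lt_1}=r_0$. At this moment the first two components of the vector satisfy
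$$u_1=\hat u\,r_0/|\hat\xi|,\qquad |v_1|\leq C\sigma e^{-bt_1}\|\zeta\| .$$
Apply lemma \ref{pass} to the rest of the passage. If the orbit returns to $\Pi$, then $|u_1+\beta v_1|\leq C|U'|\leq C\delta e^{-bt_1}\|\zeta\|$ by (\ref{decay}). If it does not return, then $|u_1|\leq C|v_1|$, since the vector stays bounded. As $e^{-bt_1}=(|\hat\xi|/r_0)^\nu$, both cases give (\ref{stable}).

{\it Step 2. A spiral in $\partial S$.} If $x=0$ at $x_0$, the part $t\geq2$ of an arc (\ref{arc}) proves $(*)$. The cases $x>0$ and $x<0$ are symmetric, so let $x>0$. Then $x_0$ lies, with parameters $(\theta_0,\tau_0)$ and $\theta_0\geq0$, on a strip
$$
(\theta,\tau)\mapsto(\eps\cos\theta,\ \eps\sin\theta\,y_0,\ \tau,\ 0)\in\partial S,\qquad |\theta|<\pi/2,\quad\tau\in\R,
$$
where $y_0$ is a unit vector. For a vector $\zeta=(\delta\theta,\delta\tau)$ tangent to the strip, we have $\|\zeta\|\leq C(|\delta\theta|+|\delta\tau|)$, and (\ref{uhat}) reads
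$$\hat u=2r(-\sin\theta\,\delta\theta+l\cos\theta\,\delta\tau).$$
The bundle $E^s$ has codimension one in the normal bundle. By (\ref{stable}), for small $\delta$ it contains no nonzero tangent vector of the strip with $\delta\theta=0$. So it defines on the strip a continuous line field $d\tau/d\theta=F(\theta,\tau)$. Using (\ref{stable}) again, we get
$$
|F|\leq C/\cos\theta,\qquad |lF-\tan\theta|\leq C\delta(\cos\theta)^{\nu-1}.
$$

Take an integral curve $\tau=\tau_0+s(\theta)$ through $x_0$. It is defined on $[\theta_0,\pi/2)$. Denote its points by $x(\theta)$ and its tangent vectors by $\zeta(\theta)$. The function $(\cos\theta)^{\nu-1}$ is integrable, so
\begin{equation}\label{time}
e^{ls(\theta)}\cos\theta=e^{O(\delta)}\cos\theta_0 ,
\end{equation}
and the left side has a limit as $\theta\to\pi/2$. In particular, $s\geq-1$ and $s\to\infty$. Since $\|\zeta(\theta)\|\leq C/\cos\theta$, for every $b_1>0$ we have
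\begin{equation}\label{int}
\int_{\theta_0}^{\pi/2}e^{-b_1s(\theta)}\|\zeta(\theta)\|\,d\theta\leq C(b_1),
\end{equation}
uniformly in $x_0$.

Put $\omega(\theta)=\phi^{2+s(\theta)}(x(\theta))\in\B$. In the coordinates over $Q$, this point is
$$
\bigl(2r\lambda^2e^{ls}\cos\theta,\ \ 2\sigma\sin\theta\,e^{-(2+s)D}y_0,\ \ 2-\tau_0,\ \ e^{-\kappa(2+s)}\bigr).
$$
By (\ref{time}), the first coordinate is at most $4r\lambda^2$. The curve starts at $\phi^2(x_0)$. As $\theta\to\pi/2$ it converges to a point with $\hat\eta=0$ and $w=0$, whose orbit stays over $Q$ for time at least 8. This limit belongs to $S^{-8}$.

{\it Step 3. The shift of time.} Write the tangent vector of $\omega$ as $\zeta^{ss}+\mu X$, with $\zeta^{ss}\in E^{ss}$. To estimate $\mu=\mu(\theta)$, follow the value of $d\tau$ on the forward images of this vector.

It starts at 0, because $\hat\tau$ is constant along $\omega$. It tends to $\mu$, because $d\tau(X)=1$. It does not change inside $N$. At a crossing of $\Pi$, the vector is the sum of a multiple of $X$ and an image $\zeta_j$ of $\zeta(\theta)$ under the return map. The gluing reverses $\delta\tau(\zeta_j)$, so the value changes by at most $C\|\zeta_j\|$. The first return occurs after the time $s(\theta)$. So (\ref{decay}) gives
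$$|\mu(\theta)|\leq C\delta e^{-bs(\theta)}\|\zeta(\theta)\| .$$

By (\ref{int}), for small $\delta$ the function $\Delta(\theta)=\int_{\theta_0}^\theta\mu$ converges as $\theta\to\pi/2$ and satisfies $|\Delta|\leq1$. The curve $\phi^{-\Delta(\theta)}(\omega(\theta))$ lies in $\B$, is tangent to $E^{ss}$, and runs from $\phi^2(x_0)$ to a point of $S^{-7}$. By hyperbolicity its speed is at most $C'e^{-b's(\theta)}\|\zeta(\theta)\|$. By (\ref{int}) its length is bounded. This proves $(*)$.

{\it Step 4. Local connectedness.} Fix $t\geq2$. A point of $\bigcup_{t'}S^{t'}$ outside $S^t$ has the form $\phi^{t_1}(x_0)$, with $x_0\in\partial S$ and $t_1>t$. The image under $\phi^{t_1-2}$ of the path $(*)$ joins it to a point of $S^{t_1-9}$, and has length at most $C'e^{-b't_1}$. Repeating this, we reach $S^t$ by a path in $\B$ of total length at most $C'e^{-b't}$.

By lemma \ref{att} and passage to Hausdorff limits, every point of $\B$ lies in a subcontinuum of $\B$ which meets $S^t$ and has diameter at most $C'e^{-b't}$. The compact manifold $S^t$ is a finite union of connected sets of arbitrarily small diameter. Since $t$ is arbitrary, the same is true of $\B$. By Sierpi\'nski's criterion \cite{Whyburn}, $\B$ is locally connected. $\Box$

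\medskip
Lemmas \ref{hyp}, \ref{nonst} and \ref{lc} give the three assertions of theorem \ref{main}.

\section{Proof of theorem \ref{carpet}}

Theorem \ref{carpet} is a consequence of lemmas \ref{peano}, \ref{conf} and \ref{flow} below. The notation of this section is independent of the previous one.

\begin{lm}\label{peano}
There are a torsion-free convex cocompact group $\Gamma$ of isometries of $\mathbb H^3$ whose limit set $L$ is a Sierpi\'nski carpet, a minimal action of $\Gamma$ on $S^1$, and a continuous equivariant map $\Phi:S^1\to L$.
\end{lm}

{\it Proof.} We use two published results.

a) The surface $F$ with two ends, both accumulated by genus, has an end-periodic homeomorphism $\psi$ whose mapping torus is the interior of a compact hyperbolic 3-manifold $N$ with totally geodesic boundary. Field, Kim, Leininger and Loving \cite{FKLL} prove this for every strongly irreducible $\psi$, and they construct such maps.

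b) Consider a Reebless foliation of finite depth on a closed hyperbolic 3-manifold, with a metric making its leaves hyperbolic. Then the inclusion of each lifted leaf into $\mathbb H^3$ extends continuously to a map from its circle at infinity to the sphere at infinity (Fenley \cite{Fenley09}, corollary A).

Put $\Gamma=\pi_1(N)$. Its limit set $L$ is the complement of a dense union of round open disks, whose closures are disjoint and whose diameters tend to zero. So $L$ is a Sierpi\'nski carpet \cite{Whyburn58}.

The fibres and the components of $\partial N$ form a foliation of depth one on $N$. Its double is a foliation of a closed hyperbolic manifold. It is Reebless, because its compact leaves have genus at least two. Apply b) to a lift $\tilde F$ of a fibre to the convex set $\tilde N\subset\mathbb H^3$. We get a continuous map $\Phi:S^1=\partial\tilde F\to L$.

We may take $\psi$ to be the first return map to $F$ along a vector field on $N$ transverse to the foliation. Near the ends of $F$ this map is a deck transformation over a component of $\partial N$. So it is bi-Lipschitz, and the return paths have bounded length. For $\gamma\in\Gamma$, apply $\gamma$ to $\tilde F$ and then return to $\tilde F$ along the lifted field. This defines an action of $\Gamma$ on $\tilde F$ by bi-Lipschitz maps, and hence an action on $S^1$. Each of these maps is at bounded distance in $\mathbb H^3$ from the restriction of the corresponding $\gamma$. Therefore $\Phi$ is equivariant.

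The ends of $F$ are periodic, so an essential loop of bounded length passes through every point of $F$. Hence $\pi_1(F)$ is a Fuchsian group of the first kind, and it already acts minimally on $S^1$. $\Box$

\medskip
Fix a point $o\in\mathbb H^3$, and let $\rho$ be the hyperbolic distance. Let $B_\xi$ be the Busemann function which vanishes at $o$ and decreases towards $\xi$. The derivative of $\gamma\in\Gamma$ on the sphere at infinity has norm $|\gamma'(\xi)|=\exp(-B_\xi(\gamma^{-1}o))$. Let $d>0$ be the critical exponent of $\Gamma$.

\begin{lm}\label{conf}
In a suitable coordinate on $S^1$, every $\gamma\in\Gamma$ is a $C^1$ diffeomorphism whose derivative at $\theta$ has absolute value $|\gamma'(\Phi(\theta))|^d$.
\end{lm}

{\it Proof.} By Sullivan \cite{Sullivan}, the series $Z_s=\sum_\gamma e^{-s\rho(o,\gamma o)}$ diverges at $s=d$, and the Patterson--Sullivan measure $\mu$ on $L$ has no atoms. Fix $\theta_0\in S^1$. For $s>d$, let $m_s$ be the probability measure on $S^1\times\overline{\mathbb H^3}$ with mass $e^{-s\rho(o,\gamma o)}/Z_s$ at $(\gamma\theta_0,\gamma o)$. Let $m$ be a weak limit of these measures as $s\to d$. As in Patterson's construction, the second marginal of $m$ is $\mu$, and for Borel sets $H$,
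$$m(\gamma H)=\int_H|\gamma'(\xi)|^d\,dm(\theta,\xi).$$

We show that $m$ is carried by the graph of $\Phi$. Let $\mathcal U$ be a closed neighborhood of $\xi_0=\Phi(\theta_0)$ in $\overline{\mathbb H^3}$. If $\gamma^{-1}o\notin\mathcal U$, the ray from $\gamma^{-1}o$ to $\xi_0$ passes within a bounded distance of $o$. So the ray from $o$ to $\gamma\xi_0=\Phi(\gamma\theta_0)$ passes within a bounded distance of $\gamma o$. Thus $\gamma o$ and $\Phi(\gamma\theta_0)$ are close in $\overline{\mathbb H^3}$ when $\rho(o,\gamma o)$ is large. The remaining $\gamma$ have total mass $m_s(S^1\times\mathcal U)$, because $\rho(o,\gamma o)=\rho(o,\gamma^{-1}o)$. In the limit this is at most $\mu(\mathcal U)$, which can be made arbitrarily small.

Let $\nu$ be the first marginal of $m$. Then $\Phi_*\nu=\mu$, so $\nu$ has no atoms. Moreover,
$$\nu(\gamma H)=\int_H|\gamma'(\Phi(\theta))|^d\,d\nu(\theta).$$
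The support of $\nu$ is invariant, so it is all of $S^1$. Take the $\nu$-length as the coordinate. $\Box$

\begin{lm}\label{flow}
There is a $C^1$ flow on the 4-manifold $(\mathbb H^3\times S^1)/\Gamma$ with a chain transitive hyperbolic attracting set $\Lambda$ which is locally homeomorphic to $L\times\R^2$.
\end{lm}

{\it Proof.} By lemma \ref{conf}, the quotient is a $C^1$ manifold, foliated by the images of the leaves $\mathbb H^3\times\{\theta\}$. Let $Y_0(x,\theta)$ be the unit vector at $x$ which points to $\Phi(\theta)$. This field is invariant and smooth in $x$, and its derivatives in $x$ are continuous in $\theta$. Smooth it in $\theta$ over the charts of $\mathbb H^3/\Gamma$, and patch the results by a partition of unity on $\mathbb H^3/\Gamma$. We get an invariant field $Y$, tangent to the leaves and of class $C^1$ in $(x,\theta)$, which differs from $Y_0$ by at most a small $\eps$, together with its first derivatives along the leaves. Let $\phi^t$ be its flow.

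{\it Step 1. The orbits.} On the leaf of $\theta$, use the upper half-space coordinates $(z,h)$ in which $\Phi(\theta)=\infty$ and $h=\exp(-B_{\Phi(\theta)})$. Along an orbit, $\log h$ grows at a rate between $1/2$ and 2. The orbits are the graphs of the solutions of an equation
$$
dz/dh=f(z,h),\qquad |f|\leq C\eps,\qquad \|\partial f/\partial z\|\leq C\eps/h .
$$
Let $C\eps<1/2$. Each solution has a limit $\xi$ as $h\to0$, and $|z(h)-\xi|\leq C\eps h$. Any two solutions satisfy
\begin{equation}\label{gron}
|z_1(h)-z_2(h)|\leq(h/h_0)^{1/2}|z_1(h_0)-z_2(h_0)|,\qquad h\geq h_0 .
\end{equation}
Letting $h_0\to0$, we see that solutions with the same $\xi$ coincide. Every $\xi\neq\Phi(\theta)$ occurs: take a limit of solutions with $z(h_0)=\xi$ as $h_0\to0$. So $(x,\theta)\mapsto(\theta,\xi,h)$ is a continuous bijection
\begin{equation}\label{coord}
\mathbb H^3\times S^1\to\{(\theta,\xi)\in S^1\times S^2:\ \xi\neq\Phi(\theta)\}\times(0,\infty).
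\end{equation}
It is a homeomorphism by invariance of domain.

{\it Step 2. The attracting set.} Let $H_1$ be the closed 1-neighborhood of the convex hull of $L$. On $\partial H_1$, the inner normal component of a unit vector pointing to $L$ is at least $\tanh1$. So the compact set $K=(H_1\times S^1)/\Gamma$ is mapped into its interior by the flow. Put $\Lambda=\bigcap_{t\geq0}\phi^t(K)$.

An orbit which stays in $H_1$ has $\xi\in L$. Conversely, an orbit with $\xi\in L$ stays within distance $C\eps$ of the geodesic from $\xi$ to $\Phi(\theta)$, and hence in $H_1$. Thus the lift of $\Lambda$ is given in the coordinates (\ref{coord}) by $\xi\in L$. It follows that $\Lambda$ is locally homeomorphic to $L\times\R^2$.

{\it Step 3. Chain transitivity.} By (\ref{gron}), the hyperbolic distance between two orbits in one leaf, measured at equal heights, tends to zero. So their projections have the same $\omega$-limit set.

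Let $x_1,x_2\in\Lambda$, and take a point $x_3$ in the $\alpha$-limit set of $x_2$. By minimality of the action on $S^1$, arbitrarily near $x_1$ there are points of $\Lambda$ on the leaf of $x_3$. Their $\omega$-limit set is that of $x_3$, so it lies in the $\alpha$-limit set of $x_2$. Hence there are arbitrarily fine chains in $\Lambda$ from $x_1$ to $x_2$.

{\it Step 4. Hyperbolicity.} The normal vectors tangent to the leaves form an invariant subbundle. By the infinitesimal form of (\ref{gron}), their length $|\delta z|/h$ decays exponentially, and so it grows exponentially in the past. On the quotient line bundle, the norm $h^d|\delta\theta|$ is $\Gamma$-invariant by lemma \ref{conf}. The flow preserves $\theta$, so this norm grows exponentially. A contracted subbundle with an expanded quotient gives a hyperbolic splitting over the compact set $\Lambda$. $\Box$

\medskip
To finish, give the manifold a compatible $C^\infty$ structure. By Hart's theorem \cite{Hart}, a $C^1$ flow is $C^1$ conjugate to the flow of a $C^1$ vector field. Approximate this field by a $C^\infty$ one. By the structural stability of hyperbolic attracting sets \cite{FH}, the new flow has a chain transitive hyperbolic attracting set homeomorphic to $\Lambda$. By (II), this set is an attractor of a $C^\infty$ $A$-flow on a closed 4-manifold. Theorem \ref{carpet} is proved.

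\end{document}
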